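\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title[The volume spectrum of the projective plane]{An elementary proof of rigidity for the volume spectrum of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\RP{\mathbb{RP}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\begin{abstract}
Ambrozio, Marques and Neves proved that a compact Riemannian manifold with the volume spectrum of the round projective plane is isometric to it. We give a short proof that uses neither the Almgren--Pitts existence and regularity theory nor the curve shortening flow. A Borsuk--Ulam argument for sets of finite perimeter shows that, on a surface whose first five widths agree, every geodesic is simple and closed and meets some other geodesic exactly once.
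\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of recovering a Riemannian manifold from the min-max values of its area functional. Manifolds are always connected and without boundary.

The volume spectrum of a compact Riemannian manifold $(M^{n+1},g)$ is Gromov's nonlinear counterpart \cite{gromov-nonlinear} of the spectrum of the Laplacian. It consists of the widths $\omega_1\leq \omega_2\leq \cdots$, where $\omega_k$ is obtained by maximizing the area over a $k$-sweepout of $M$ by hypersurfaces and then taking the infimum over all $k$-sweepouts. Gromov \cite{gromov-maps} and Guth \cite{guth} showed that
\begin{equation}\label{growth}
C^{-1}k^{\frac1{n+1}}\leq \omega_k(M,g)\leq C\,k^{\frac1{n+1}}
\end{equation}
for some $C=C(M,g)$, so the dimension can be read from the widths. So can the volume, by the Weyl law of Liokumovich, Marques and Neves \cite{lmn}.

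In general the metric cannot. The widths of the round two-sphere were computed by Chodosh and Mantoulidis \cite{chodosh-mantoulidis}, and Marx-Kuo \cite{marx-kuo-zoll} found that they do not change under Zoll deformations. The projective plane with its metric $\overline g$ of curvature one behaves differently.

\begin{thmA}[Ambrozio--Marques--Neves \cite{amn}]
Up to isometry, $(\RP^2,\overline g)$ is the only compact Riemannian manifold $(M^{n+1},g)$ such that $\omega_k(M,g)=\omega_k(\RP^2,\overline g)$ for all $k\geq 1$.
\end{thmA}

The proof in \cite{amn} goes through a description of the surfaces with $\omega_1=\omega_3$ (\cite{amn}, Theorem 4.1). There, Almgren--Pitts theory produces a two-parameter family of stationary geodesic networks. Foliations by closed geodesics are removed by a surgery on sweepouts, and the remaining networks are classified case by case, using maximum principles for varifolds and the curve shortening flow.

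Marx-Kuo \cite{marx-kuo} later computed all the widths of $(\RP^2,\overline g)$, and the first five turn out to be equal. Martins \cite{martins} then showed that the condition $\omega_1=\omega_4=2\pi$ singles out $(\RP^2,\overline g)$ among surfaces, taking Theorem 4.1 of \cite{amn} as his starting point.

Our observation is that the fifth width makes a direct argument possible. We deduce Theorem A from \eqref{growth} and the following statement.

\begin{thmB}
A compact Riemannian surface satisfies $\omega_1=\omega_5$ if and only if it is a projective plane of constant curvature.
\end{thmB}

Theorem B is contained in the results of \cite{marx-kuo} and \cite{martins}; what is new is the proof. It does not depend on these papers or on \cite{amn}. Its tools are the basic properties of sets of finite perimeter, the Arzel\`a--Ascoli theorem and Pu's systolic inequality. We do not recover the finer results on three or four widths, nor the three-dimensional theorems of \cite{amn}.

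\subsection{Main ideas and plan of the paper}
Suppose that $\omega_1=\omega_5=L$. A set cannot be deformed into its complement through sets of perimeter bounded below $L$. Hence the sets of perimeter less than $L$ can be given a sign, which is preserved by such deformations and reversed by taking complements.

Fix two points $p$ and $q$. We spend the five parameters of an almost optimal sweepout as follows. Three are used to bisect three small discs that lie within distance $r$ of $p$ and are not met by a common line. This forces the boundary to waste length of order $r$, so that after a modification near $p$ the set has a sign. The fourth parameter is used to bisect a small disc about $q$, and the fifth to make the sign ambiguous. The outcome is a pair of sets of opposite signs, with perimeters at most $L-cr$, that differ only near $p$. On $(\RP^2,\overline g)$, one should think of the two ways of resolving the crossing of two lines at $p$.

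If the common part of the two boundaries could be shortened by more than $7r$, there would be enough room to deform one set into the other. So, as $r\to0$, it converges to a family of geodesics that passes through $q$ and has no crossings away from $p$. For a similar reason, the geodesics issuing from $p$ are not confined to a half-plane. If $q$ is close to $p$, the member of the family through $q$ can then avoid crossing them only by being the geodesic from $p$ to $q$. As $p$ and $q$ are arbitrary, all geodesics close up.

Several ingredients have a history. Bisection by sweepouts comes from \cite{gromov-maps} and \cite{guth}, and it is used together with the equality of widths in \cite{marques-neves-infinitely} and \cite{amn}. Lemma \ref{sign} is a simple case of the interpolation results of min-max theory (\cite{pitts}, \cite{chambers-liokumovich}), and the sign is reminiscent of the tangles of graph theory \cite{robertson-seymour}. Replacing arcs by geodesic segments is Birkhoff's device \cite{birkhoff}. Paying for a modification at one point with length saved elsewhere is the principle behind Pitts' combinatorial argument \cite{pitts}, and behind the study of crossings in \cite{calabi-cao}, \cite{ketover-liokumovich} and \cite{amn}. The plan of using more than three widths to arrive at a Zoll projective plane is due to Martins \cite{martins}.

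In Section 2, we fix notation and construct the sign. In Section 3, we compute the first five widths of $(\RP^2,\overline g)$. In Section 4, we prove Theorems A and B.

\section{Preliminaries}

Let $(M,g)$ be a compact Riemannian surface. We write $D_r(p)$ for the open geodesic disc of radius $r$ about $p$. Fix $R>0$, less than a tenth of the injectivity radius, such that every geodesic circle of radius $r\leq R$ has length at most $7r$.

Let $\C$ be the space of subsets of $M$ of finite perimeter, modulo null sets, with the distance $\area(A\triangle B)$. The perimeter of $A$ is $P(A)$, its perimeter in a Borel set $U$ is $P(A;U)$, and its complement is $A^c$. We say that $A$ \emph{bisects} $U$ if $A\cap U$ and $A^c\cap U$ have the same area.

We use the following standard facts, for which we refer to \cite{maggi}. The sets $\{P\leq t\}$ are compact, and $P(\,\cdot\,;U)$ is lower semicontinuous when $U$ is open. Every $A\in\C$ is a limit of smooth domains whose perimeters converge to $P(A)$. Finally, if $U$ is a finite union of small discs with given centers, then for almost every choice of their radii
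\begin{equation}\label{gluing}
P\big((A\cap U)\cup(B\setminus U)\big)\leq P(A;U)+P(B;M\setminus\overline U)+\int_{\partial U}|\chi_A-\chi_B|.
\end{equation}
If $B=B_j$ converges to $A$ near $\partial U$, the coarea formula shows that the last term tends to zero along a subsequence, again for almost every choice of the radii.

Let $\mathcal Z_1(M,\Z_2)$ be the space of modulo two boundaries, with the flat topology. The map $\partial:\C\to\mathcal Z_1(M,\Z_2)$ is a double cover with deck transformation $A\mapsto A^c$, and the mass of $\partial A$ is $P(A)$. The class of this cover is the generator $\overline\lambda$ of $H^1(\mathcal Z_1(M,\Z_2),\Z_2)$ (\cite{marques-neves-index}, Section 5).

A continuous map $\Phi$ from a finite complex $X$ to $\mathcal Z_1(M,\Z_2)$ is a $k$-\emph{sweepout} if $\Phi^*(\overline\lambda^k)\neq0$. It has \emph{no concentration of mass} if the mass of $\Phi(x)$ in $D_r(p)$ tends to zero with $r$, uniformly in $x$ and $p$. The $k$-width is
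$$
\omega_k(M,g)=\inf_\Phi\,\sup_{x\in X}{\bf M}(\Phi(x)),
$$
where $\Phi$ ranges over the $k$-sweepouts with no concentration of mass. Requiring continuity in the ${\bf F}$-metric instead, as in \cite{amn}, gives the same numbers (\cite{lmn}, Corollary 2.13).

Pulling back the cover by $\Phi$, we obtain a double cover $\tilde X\to X$, with involution $x\mapsto -x$, and a continuous map $\Omega:\tilde X\to\C$ with $\Omega(-x)=\Omega(x)^c$. We need two consequences.
\begin{itemize}
\item[(S1)] A path in $\C$ from a set to its complement projects to a one-sweepout, and the lift $\Omega$ of any one-sweepout contains such a path.
\item[(S2)] If $\Phi$ is a $k$-sweepout, every odd continuous map $\tilde X\to\R^k$ has a zero. Otherwise $\Phi^*(\overline\lambda)$ would be pulled back from $\RP^{k-1}$, and its $k$-th power would vanish.
\end{itemize}

\begin{lem}\label{sign}
Let $L=\omega_1(M,g)$. There is a function $\sgn:\{P<L\}\to\{-1,1\}$ such that:
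\begin{itemize}
\item[(i)] $\sgn(A^c)=-\sgn(A)$;
\item[(ii)] if $A\triangle B$ lies in a disc of radius $r\leq R$ and $P(A),P(B)<L-7r$, then $\sgn(A)=\sgn(B)$;
\item[(iii)] $\sgn$ is continuous on $\{P\leq t\}$ for every $t<L$.
\end{itemize}
\end{lem}

\begin{proof}
Write $A\sim B$ if $A$ and $B$ are joined by a path in $\C$ with no concentration of mass along which $\sup P<L$. This is an equivalence relation on $\{P<L\}$ that is compatible with taking complements. By (S1), no set is equivalent to its complement. We can therefore choose a function $\sgn$ that is constant on each class and satisfies (i).

For (ii), let the disc be $D_r(p)$. The perimeter measure of $A\setminus D_s(p)$ is at most that of $A$ plus the length measure of $\partial D_s(p)$. Letting $s$ run from $0$ to $r$, we get $A\sim A\setminus D_r(p)$. In the same way $B\sim B\setminus D_r(p)=A\setminus D_r(p)$.

For (iii), let $A_j\to A$ with $P(A_j)\leq t$. It suffices to show that $\sgn(A_j)=\sgn(A)$ along a subsequence. Cover $M$ by discs $Q_1,\dots,Q_m$ with generic radii less than $\min\{R,(L-t)/14\}$. For $0\leq i\leq m$, put
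$$
U_i=Q_1\cup\dots\cup Q_i,\qquad E_{i,j}=(A\cap U_i)\cup(A_j\setminus U_i).
$$
By lower semicontinuity, $P(A;U_i)\leq P(A_j;U_i)+o(1)$. Hence \eqref{gluing} gives $P(E_{i,j})\leq t+o(1)$ along a subsequence. The sets $E_{i-1,j}$ and $E_{i,j}$ differ only in $Q_i$, so by (ii) they have the same sign for large $j$. Since $E_{0,j}=A_j$ and $E_{m,j}=A$, the lemma follows.
\end{proof}

\section{The first widths of the projective plane}

The next proposition is part of the main theorem of \cite{marx-kuo}, from which we take the sweepout by conics. We prove the lower bound by integral geometry.

\begin{prop}\label{round}
We have $\omega_1(\RP^2,\overline g)=\dots=\omega_5(\RP^2,\overline g)=2\pi$.
\end{prop}

\begin{proof}
Let $\mu$ be the invariant probability measure on the space of projective lines $\xi$. Crofton's formula states that a curve $C$ has length $\pi\int\#(C\cap\xi)\,d\mu(\xi)$.

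For $Q$ in the unit sphere $S^5$ of the space of quadratic forms on $\R^3$, let $\Omega(Q)=\{[x]:Q(x)>0\}$. The map $\Omega:S^5\to\C$ is continuous and $\Omega(-Q)=\Omega(Q)^c$, so it induces a five-sweepout with domain $\RP^5$. Almost every line meets the conic $\{Q=0\}$ at most twice. Therefore the conic has length at most $2\pi$, and length $O(r)$ in any disc of radius $r$. This proves $\omega_5\leq2\pi$.

For $A\in\C$, let $a(A)$ be the measure of the set of lines $\xi$ such that $\xi\setminus A$ has length zero. This function has three properties.

First, $a$ is upper semicontinuous. Indeed, $a(A)$ is the measure of the zero set of the function $\xi\mapsto\len(\xi\setminus A)$, which depends continuously on $A$ in $L^1(\mu)$.

Second, $a(A)\,a(A^c)=0$. Indeed, by Fubini's theorem, for almost every pair of lines counted by $a(A)$ and $a(A^c)$ respectively, the point of intersection would lie both in $A$ and in $A^c$.

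Third, $a(A)+a(A^c)\geq1-P(A)/2\pi$. If $A$ is smooth, this follows from Crofton's formula, because almost every line that meets $\partial A$ does so at least twice. The general case follows by approximation and upper semicontinuity.

Now let $A_t$, $t\in[0,1]$, be a path with $P(A_t)\leq2\pi(1-\varepsilon)$ for some $\varepsilon>0$. The sets $\{t:a(A_t)\geq\varepsilon\}$ and $\{t:a(A_t^c)\geq\varepsilon\}$ are closed, disjoint, and cover $[0,1]$. Hence one of them is all of $[0,1]$, and $A_1\neq A_0^c$. By (S1), $\omega_1\geq2\pi$.
\end{proof}

\section{Rigidity for the volume spectrum}

The main result of this section is the following.

\begin{thm}\label{main}
If a compact Riemannian surface $(M,g)$ satisfies
$$
\omega_1(M,g)=\omega_5(M,g)=L,
$$
then it is a projective plane of constant curvature.
\end{thm}

We assume this hypothesis in Parts I--III. Given $p\in M$, we write $D_r=D_r(p)$. In normal coordinates at $p$, the metric on $D_r$ is Euclidean up to a factor $1+O(r^2)$.

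\subsection{Part I: two sets of opposite signs}

Let $\D\subset\R^2$ be the open unit disc. Fix three open discs $b_1,b_2,b_3\subset\frac12\D$ such that no straight line meets all three.

\begin{lem}\label{gain}
There is $c>0$ with the following property. If a set of finite perimeter $E\subset\R^2$ bisects $b_1$, $b_2$ and $b_3$, then there is a set $E'$ with $E'\triangle E\subset\D$ and
$$
P(E';\overline\D)\leq P(E;\overline\D)-5c.
$$
\end{lem}

\begin{proof}
Otherwise there are sets $E_j$ that bisect the three discs, and for which no modification in $\D$ saves more than $1/j$. The perimeters of $E_j\cup\D$ and $E_j\setminus\D$ in $\overline\D$ add up to $2\pi$, so $P(E_j;\overline\D)\leq\pi+1/j$. A subsequence converges in $\D$ to a set $E$ that bisects the three discs and has $P(E;\D)\leq\pi$.

Suppose that $F$ differs from $E$ only in a compact subset of $\D$. Comparing $E_j$ with $(F\cap s\D)\cup(E_j\setminus s\D)$ by means of \eqref{gluing}, we get $P(E;s\D)\leq P(F;s\D)$ for almost every $s$ close to $1$. Thus $E$ minimizes perimeter in $\D$, and so its boundary in $\D$ is a disjoint union of chords. This boundary meets every $b_i$, hence at least two of the chords meet $\frac12\D$. Their total length exceeds $2\sqrt3>\pi$, a contradiction.
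\end{proof}

\begin{prop}\label{pair}
Let $p\neq q$ be points of $M$. There are arbitrarily small $r>0$ for which we can find smooth domains $A,B\subset M$ such that:
\begin{itemize}
\item[(i)] the closure of $A\triangle B$ lies in $D_r$, and $\partial A$ is transversal to $\partial D_r$;
\item[(ii)] $P(A),P(B)\leq L-cr$ and $\sgn(A)\neq\sgn(B)$;
\item[(iii)] $P(A;D_{\sqrt r}(q))>7r$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s>0$ be small. Since $\omega_5=L$, there is a five-sweepout whose lift $\Omega:\tilde X\to\C$ satisfies $P(\Omega(x))\leq L+cs$ for all $x$. Identify $D_s$ with $s\D$ by normal coordinates. Let $Z\subset\tilde X$ be the set of $x$ such that $\Omega(x)$ bisects $sb_1,sb_2,sb_3$ (for the Euclidean area) and also $D_{\sqrt s}(q)$. Then $Z$ is the zero set of an odd continuous map $f:\tilde X\to\R^4$.

Let $Z_\pm$ be the set of $x\in Z$ for which there is $A\in\C$ with
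$$
A\triangle\Omega(x)\subset D_s,\qquad P(A)\leq L-3cs,\qquad \sgn(A)=\pm1.
$$
If $x\in Z$, Lemma \ref{gain} gives a modification of $\Omega(x)$ in $D_s$ of perimeter at most $L+cs-5cs+O(s^2)$. Hence $Z=Z_+\cup Z_-$. The sets $Z_\pm$ are closed, by the compactness of $\{P\leq L-3cs\}$ and Lemma \ref{sign}(iii). They are exchanged by the involution, by Lemma \ref{sign}(i).

If they were disjoint, there would be a continuous function $h$ on $\tilde X$ equal to $\pm1$ on $Z_\pm$. The odd map $x\mapsto\big(f(x),h(x)-h(-x)\big)\in\R^5$ would then have no zero, contrary to (S2).

A point of $Z_+\cap Z_-$ gives sets $A$ and $B$ of opposite signs, with $A\triangle B\subset D_s$ and $P(A),P(B)\leq L-3cs$. The set $A$ bisects $D_{\sqrt s}(q)$. By the relative isoperimetric inequality, its perimeter in this disc is at least a constant times $\sqrt s$, and hence more than $14s$.

It remains to smooth the two sets. Mollify $\chi_A$ and $\chi_B$ in the same way, obtaining smooth functions $f_j$ and $h_j$ that agree outside $D_{3s/2}$, converge to $\chi_A$ and $\chi_B$, and satisfy $\int|\nabla f_j|+|\nabla h_j|\to P(A)+P(B)$. We apply Sard's theorem, the coarea formula, Fatou's lemma and lower semicontinuity, as in \cite{maggi}, Theorem 13.8. They show that for almost every $t\in(0,1)$ the sets $\{f_j>t\}$ and $\{h_j>t\}$ are smooth and, along a subsequence, converge to $A$ and $B$ together with their perimeters.

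For large $j$ these sets have perimeters at most $L-2cs$, and they have opposite signs by Lemma \ref{sign}(iii). The first still has perimeter more than $14s$ in $D_{\sqrt s}(q)$. They satisfy (i)--(iii) for almost every $r\in(3s/2,2s)$.
\end{proof}

\subsection{Part II: passing to the limit}

Geodesics are parametrized by arc length. A \emph{loop at $p$} is a geodesic segment with both endpoints at $p$. Its two \emph{directions} are the velocities with which it leaves $p$ when traversed in either sense. Put $\kappa=cR/(24L)$.

\begin{prop}\label{family}
Let $p\neq q$ be points of $M$. There is a finite family $\G$ of closed geodesics and loops at $p$, with lengths in $[R,L]$, such that:
\begin{itemize}
\item[(a)] some member of $\G$ passes through $q$;
\item[(b)] the members of $\G$ have no transversal intersections or self-intersections in $M\setminus\{p\}$;
\item[(c)] for every unit vector $e\in T_pM$, some loop of $\G$ has a direction $u$ with $\langle u,e\rangle\geq\kappa$.
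\end{itemize}
\end{prop}

\begin{proof}
Take a sequence $r\to0$ and domains $A$, $B$ as in Proposition \ref{pair}; we omit the index. The set $\Gamma=\partial A\setminus D_r=\partial B\setminus D_r$ is a finite disjoint union of simple closed curves and simple arcs with endpoints on $\partial D_r$. For nearby points $x,y$, let $[x,y]$ be the minimizing geodesic between them.

\medskip
\emph{Step 1: straightening.} Let $\alpha:[0,l]\to\Gamma$ be a subarc of length $l\leq R$. We allow a whole closed component, with $\alpha(0)=\alpha(l)$. The cycle $\alpha|_{[0,t]}+[\alpha(0),\alpha(t)]$ bounds modulo two a set $W_t\subset D_R(\alpha(0))$ that depends continuously on $t$. Along the paths $A\triangle W_t$ and $B\triangle W_t$ the perimeters never exceed their initial values. The signs are therefore constant, and the symmetric difference remains equal to $A\triangle B$. At the end, $\alpha$ has been replaced by $[\alpha(0),\alpha(l)]$ in both boundaries.

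We can do this successively for any finite collection of non-overlapping subarcs $\alpha_i$ of lengths $l_i\leq R$. The final sets have opposite signs and differ only in $D_r$. By Lemma \ref{sign}(ii), they cannot both have perimeter less than $L-7r$. Hence
\begin{equation}\label{tight}
\sum_i\Big(l_i-d\big(\alpha_i(0),\alpha_i(l_i)\big)\Big)\leq7r.
\end{equation}

\medskip
\emph{Step 2: proof of} (a) \emph{and} (b). Call a component of $\Gamma$ \emph{short} if its length is at most $R$, and \emph{long} otherwise. By \eqref{tight}, the short closed components have total length at most $7r$. Also, each short arc has length at most $9r$, and so lies in $D_{6r}$. By Proposition \ref{pair}(iii), some long component must meet $D_{\sqrt r}(q)$.

There are at most $L/R$ long components. After passing to a subsequence, their number is constant and their arc length parametrizations converge uniformly. By \eqref{tight}, each limit $\beta$ satisfies $d(\beta(t),\beta(t'))=|t-t'|$ whenever $|t-t'|\leq R$. So the closed components converge to closed geodesics, and the arcs converge to loops at $p$.

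Let $\G$ be the family of these limits. It satisfies (a). It satisfies (b) because a transversal crossing of two curves at interior points persists under uniformly small perturbations, whereas $\Gamma$ is embedded.

\medskip
\emph{Step 3: proof of} (c). Let $x_1,\dots,x_m\in\partial D_r$ be the endpoints of the long arcs, so that $m\leq2L/R$. Let $y_i$ be the point reached from $x_i$ after following its arc for length $R/2$. Then $y_i\to\exp_p(Ru_i/2)$, where $u_1,\dots,u_m$ are the directions of the loops of $\G$.

Straighten the $m$ subarcs from $x_i$ to $y_i$ as in Step 1. We obtain sets $A_0$ and $B_0$ of opposite signs, which agree outside $D_r$, with
$$
\partial A_0=\Gamma_0+\sum_i[x_i,y_i]+C_A,\qquad \partial B_0=\Gamma_0+\sum_i[x_i,y_i]+C_B.
$$
Here $C_A\subset D_{6r}$ consists of $\partial A\cap D_r$ and the short arcs, $C_B$ is defined in the same way, and $\Gamma_0$ is what remains of $\Gamma$. In each of the two sums, the lengths of the terms add up to at most $L-cr$.

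We now flatten $D_{6r}$ onto a segment. In normal coordinates, let
$$
\phi_t(z)=z-t\,\big(\langle z,e\rangle+6r\big)\,e,\qquad z\in D_{6r},\quad t\in[0,1].
$$
Each $\phi_t$ has image in $D_{9r}$, is $1$-Lipschitz for the Euclidean metric, and moves every point by at most $12r$ in the direction $-e$. The path of cycles
$$
\Gamma_0+\sum_i[\phi_t(x_i),y_i]+(\phi_t)_\#C_A
$$
lifts to a path $A_t$ in $\C$ that starts at $A_0$ and is constant outside $D_R$. Define $B_t$ in the same way, using $C_B$. The cycle $\partial A_1+\partial B_1=(\phi_1)_\#(C_A+C_B)$ is supported in a segment, so it vanishes. Since $A_1$ and $B_1$ agree outside $D_R$, it follows that $A_1=B_1$.

The maps $\phi_t$ increase the lengths of $C_A$ and $C_B$ by at most $O(r^2)$. The gradient of $d(\,\cdot\,,y_i)$ converges to $-u_i$ uniformly on $D_{9r}$. Therefore, uniformly in $t$,
$$
P(A_t),\,P(B_t)\leq L-cr+12r\sum_i\max\{\langle u_i,e\rangle,0\}+o(r).
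$$
If the last sum were less than $c/12$, the right side would be less than $L$ for small $r$. Lemma \ref{sign}(iii) would then give
$$
\sgn(A_0)=\sgn(A_1)=\sgn(B_1)=\sgn(B_0),
$$
which is false. So the sum is at least $c/12$, and one of its terms is at least $\kappa$.
\end{proof}

\subsection{Part III: all geodesics are closed}

We denote by $\gamma_v$ the complete geodesic with initial velocity $v$.

\begin{prop}\label{closed}
Every geodesic of $(M,g)$ is a simple closed curve of length at most $L$, and it meets some other geodesic in exactly one point.
\end{prop}

\begin{proof}
Let $v\in T_pM$ be a unit vector. Apply Proposition \ref{family} to $p$ and $q=\gamma_v(\delta)$, with $\delta>0$ small. Let $\beta\in\G$ pass through $q$, and shift its parameter so that $\beta(0)=q$.

We claim that $\beta$ is tangent to $\gamma_v$ at $q$. Suppose not, and consider the geodesic segment $S\subset D_{R/2}$ of length $R/2$ that is centered at $q$ and tangent to $\beta$. It is not contained in a diameter of $D_{R/2}$. Hence it avoids $p$, which implies that it is part of $\beta$, and it is transversal to every ray from $p$.

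Seen from $p$, the endpoints of $S$ are in opposite directions up to an error that tends to zero with $\delta$, uniformly in $\beta'(0)$. For small $\delta$, the polar angle along $S$ therefore covers an arc of length greater than $2\arccos\kappa$. By (c), this arc contains a direction $u$ of a loop of $\G$. Then $S$ crosses $\gamma_u|_{(0,R/2)}$ transversally, contrary to (b). This proves the claim.

Following $\beta$ from $q$ in both senses until it reaches $p$, we conclude that $\gamma_v$ returns to $p$, at a first time $T\leq L$, and that $\gamma_v|_{[0,T]}$ is part of $\beta$. In view of (b), we have proved:
\begin{itemize}
\item[$(*)$] every geodesic returns to its starting point within time $L$, and it does not cross itself transversally before its first return.
\end{itemize}

Let $\gamma$ be any geodesic. By $(*)$ it is not injective, so there are $t_0<t_1$ such that $\gamma(t_0)=\gamma(t_1)$ and $\gamma$ is injective on $[t_0,t_1)$. The velocities $\gamma'(t_0)$ and $\gamma'(t_1)$ are not opposite, since a geodesic cannot retrace itself. Suppose they are linearly independent. For small $\varepsilon>0$, the point $\gamma(t_0-\varepsilon)$ is then not visited again during $(t_0-\varepsilon,t_1]$. So the geodesic starting at this point crosses itself before its first return, contrary to $(*)$. Hence $\gamma'(t_0)=\gamma'(t_1)$, and $\gamma$ is a simple closed curve. Its length is at most $L$ by $(*)$.

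Finally, return to the family $\G$ associated with $v$. Taking $e\perp v$ in (c), we find a loop of $\G$ with a direction $u\neq\pm v$. The simple closed geodesics $\gamma_u$ and $\gamma_v$ are distinct, and each is covered by a member of $\G$. Distinct geodesics can only meet transversally, so by (b) their only common point is $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

What remains is classical. We check that the metric is Zoll, and then argue as in a known proof of Green's theorem \cite{green}, which combines a volume computation (compare \cite{weinstein}) with the following theorem of Pu \cite{pu}: every Riemannian metric on $\RP^2$ satisfies $\area\geq\frac2\pi\sys^2$, with equality only if the curvature is constant. Here $\sys$ is the least length of a noncontractible loop.

By Proposition \ref{closed}, every geodesic has intersection number one with some closed curve, and so is nonzero in $H_1(M,\Z_2)$. Let $SM$ be the unit tangent bundle, and let $\ell(v)\leq L$ be the length of $\gamma_v$ for $v\in SM$.

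The function $\ell$ is continuous. Indeed, if $v_j\to v$ and $\ell(v_j)$ converges, then the limit is $m\,\ell(v)$ for an integer $m\geq1$. For large $j$, the simple closed curve $\gamma_{v_j}$ lies in an annulus or a M\"obius band around $\gamma_v$, where it is homotopic to $m$ times the core. This forces $m\leq2$, and $m=2$ is excluded because $\gamma_{v_j}$ is nonzero in $H_1(M,\Z_2)$.

By the implicit function theorem, $\ell$ is then smooth. Since $SM$ is connected, the first variation formula shows that $\ell$ is constant, and all the curves $\gamma_v$ are freely homotopic. Every nontrivial free homotopy class contains a closed geodesic, which is an iterate of some $\gamma_v$. It follows that $H_1(M,\Z_2)=\Z_2$. Thus $M$ is diffeomorphic to $\RP^2$, and $\sys(M,g)=\ell$.

Fix a geodesic $\gamma$. Its unit tangent vectors form two circles in the three-manifold $SM$, so their complement $N$ is connected. By transversality, the number of points of $\gamma_v\cap\gamma$ is locally constant for $v\in N$. By Proposition \ref{closed}, it is equal to one.

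Hence every vector of $N$ is of the form $\gamma_w'(t)$ for a unique $t\in[0,\ell)$ and a unique unit vector $w$ based on $\gamma$ and transversal to it. If $w$ is based at $\gamma(s)$ and makes an angle $\theta$ with $\gamma'(s)$, the Liouville measure in these coordinates is $|\sin\theta|\,d\theta\,ds\,dt$ (Santal\'o's formula). Integrating, we get
$$
2\pi\area(M,g)=4\ell^2.
$$
So equality holds in Pu's inequality, and $g$ has constant curvature. \qed

\begin{proof}[Proof of Theorem B]
One implication is Theorem \ref{main}. The other follows from Proposition \ref{round} by scaling.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $(M^{n+1},g)$ has the same widths as $(\RP^2,\overline g)$. Comparing the growth rates in \eqref{growth}, we see that $M$ is a surface. Proposition \ref{round} gives $\omega_1(M,g)=\omega_5(M,g)=2\pi$. By Theorem \ref{main}, $(M,g)$ is isometric to $(\RP^2,\rho^2\overline g)$ for some $\rho>0$. The first width of this metric is $2\pi\rho$, and therefore $\rho=1$.
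\end{proof}

\begin{thebibliography}{99}

\bibitem{amn} L. Ambrozio, F. C. Marques and A. Neves, \emph{Rigidity theorems for the area widths of Riemannian manifolds}, arXiv:2408.14375.

\bibitem{birkhoff} G. D. Birkhoff, \emph{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. 18 (1917).

\bibitem{calabi-cao} E. Calabi and J. Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992).

\bibitem{chambers-liokumovich} G. R. Chambers and Y. Liokumovich, \emph{Existence of minimal hypersurfaces in complete manifolds of finite volume}, Invent. Math. 219 (2020).

\bibitem{chodosh-mantoulidis} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. Inst. Hautes \'Etudes Sci. 137 (2023).

\bibitem{green} L. W. Green, \emph{Auf Wiedersehensfl\"achen}, Ann. of Math. 78 (1963).

\bibitem{gromov-nonlinear} M. Gromov, \emph{Dimension, non-linear spectra and width}, Lecture Notes in Math. 1317, Springer, 1988.

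\bibitem{gromov-maps} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. 13 (2003).

\bibitem{guth} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. 18 (2009).

\bibitem{ketover-liokumovich} D. Ketover and Y. Liokumovich, \emph{On the existence of closed $C^{1,1}$ curves of constant curvature}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{lmn} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018).

\bibitem{maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{marques-neves-infinitely} F. C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017).

\bibitem{marques-neves-index} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. 378 (2021).

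\bibitem{martins} G. Martins, \emph{Topological and spectral rigidity of hypersurface Zoll manifolds}, arXiv:2609.20689.

\bibitem{marx-kuo-zoll} J. Marx-Kuo, \emph{The isospectral problem for $p$-widths: an application of Zoll metrics}, C. R. Math. 363 (2025), 565--570.

\bibitem{marx-kuo} J. Marx-Kuo, \emph{The $p$-widths of $\RP^2$}, arXiv:2501.13311.

\bibitem{pitts} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem{pu} P. M. Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. 2 (1952).

\bibitem{robertson-seymour} N. Robertson and P. D. Seymour, \emph{Graph minors X: Obstructions to tree-decomposition}, J. Combin. Theory Ser. B 52 (1991).

\bibitem{weinstein} A. Weinstein, \emph{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. 9 (1974).

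\end{thebibliography}

\end{document}
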